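\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LR}{L^{m,p}(\R^n)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Norm and Depth of Sobolev Extension Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and $mp>n$. We show that data on any $N$ points of $\R^n$ can be extended to $\LR$ by a linear operator of norm at most $C(1+N/D)^{1/p}$ whose value at each point uses at most $D$ of the data, provided $D\ge D_0(m,n)$. For all $m,n\ge2$ this bound is optimal up to the constant.
\end{abstract}
\maketitle

\section{Introduction}

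We write $\LR$ for the space of real functions $F$ with $\|F\|:=\|\nabla^mF\|_{L^p(\R^n)}<\infty$. We assume $mp>n$, so these functions are continuous. If $E\subseteq\R^n$ is finite, then $L^{m,p}(E)$ is $\R^E$ with the seminorm $\|f\|_E:=\inf\{\|F\|:F|_E=f\}$.

An \underline{extension operator} of norm $A\ge1$ is a linear map $T:L^{m,p}(E)\to\LR$ with
\begin{equation}\label{ext}
Tf|_E=f\quad\text{and}\quad\|Tf\|\le A\|f\|_E\qquad(\text{all } f).
\end{equation}
It has \underline{depth} $D$ if, for each $x\in\R^n$, the functional $f\mapsto Tf(x)$ involves at most $D$ values of $f$.

Fefferman, Israel and Luli \cite{FIL2} showed that norm and depth cannot both be bounded independently of $E$ when $m=n=2$ and $p>2$. They found sets of $N$ points on which $A\,D^{5/p}\ge c(\epsilon,p)N^\epsilon$ for each $0<\epsilon<\frac1{3p}$. (This is the range in their proof; the statement in the arXiv version has $\frac3p$.)

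This leaves open the exact price of limited depth. Let $A(N,D)$ be the infimum of the $A\ge1$ such that every set of at most $N$ points has an extension operator of norm $A$ and depth $D$. We determine its order of magnitude.

\begin{thm}\label{main}
Let $m,n\ge2$, $1<p<\infty$ and $mp>n$. For all $N\ge1$ and $D\ge D_0$,
$$c\,(1+N/D)^{1/p}\le A(N,D)\le C\,(1+N/D)^{1/p}.$$
Here $D_0$ depends only on $m,n$, and $c,C>0$ depend only on $m,n,p$.
\end{thm}

Thus an operator of bounded norm may have to read a fixed fraction of the data to produce one value, and bounded depth costs a factor of order exactly $N^{1/p}$ in the worst case. Some lower bound on $D$ is needed, since $T$ must reproduce polynomials of degree less than $m$ whenever $E$ determines them.

Theorem \ref{main} combines two more precise results. Let $e_1,\dots,e_n$ be the standard basis, let $a_i:=10mi\,e_1$, and let $E':=\{0,\dots,m-1\}^{n-1}\times\{0,-1,\dots,2-m\}$. For $k\ge1$ and $0<h<1/2$, put
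$$E_{k,h}:=E'\cup\{a_i+je_1:1\le i\le k,\ 1\le j\le m\}\cup\{a_i+he_n:1\le i\le k\}.$$

\begin{thm}\label{lower}
Let $m,n\ge2$, $1\le p<\infty$ and $mp>n$, and let $h$ be small enough in terms of $k,m,n,p$. Every extension operator for $L^{m,p}(E_{k,h})$ of norm $A$ and depth $D$ satisfies
$$A\ge c(m,n,p)\,(k/D)^{1/p}.$$
The same holds for any map $T$ satisfying \eqref{ext}, linear or not, for which there is $S\subseteq E_{k,h}$ with $\#S\le D$ such that $Tf(e_n)=T0(e_n)$ whenever $f|_S=0$.
\end{thm}

\begin{thm}\label{upper}
Let $m,n\ge1$, $1<p<\infty$ and $mp>n$. If $\#E=N$ and $D\ge D_0(m,n)$, then $L^{m,p}(E)$ has an extension operator of depth $D$ and norm $C(m,n,p)\,(1+N/D)^{1/p}$.
\end{thm}

Since $\#E_{k,h}\le C(m,n)k$ and $A(N,D)\ge1$, these imply Theorem \ref{main}. We prove no upper bound for $p=1$.

Let us place these results among earlier work. For $m=1$ or $n=1$, Whitney's classical operators have bounded depth and, by Shvartsman \cite{S1,S2}, bounded norm. So the hypothesis $m,n\ge2$ in Theorem \ref{main} is necessary. Bounded depth is also possible for $C^m(\R^n)$; see \cite{F2}. With no restriction on depth, uniformly bounded extension operators were constructed in \cite{FIL1} for $p>n$, and by Yang, Yuan and Zhao \cite{YYZ} for $m=n=2$, $1<p<2$; see also \cite{JL} for weighted trees. A quantitative lower bound on depth for $m=n=2$ appears in \cite[Theorem 5.2]{YYZ}, and we claim no priority for that case of Theorem \ref{lower}.

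Our proofs use none of these theorems, but they borrow several ideas. The comparison in Section 2 between a test function and the extension of its trace comes from \cite{FIL2}. The averaging in Section 3 is in the spirit of Englert and R\"acke \cite{ER}; it uses Pietsch's separation argument and a scalar form of the barrier method of Batson, Spielman and Srivastava \cite{BSS}. A tree of chains attached to partitions of unity occurs in \cite{YYZ}. The labels, rescalings and refinements of Section 4 are modelled on \cite{F1,FK,FS}, and the division step there is the classical one of Weierstrass and Grauert.

Throughout, $|x|$ is the maximum norm on $\R^n$ and $B(x,r):=\{y:|y-x|\le r\}$. In Sections 2 and 3, constants $c,C$ depend only on $m,n,p$ unless indicated.

\section{Proof of Theorem \ref{lower}}

Write $E=E_{k,h}$ and $z_i=a_i+he_n$. Let
$$Q(x):=\frac{x_n(x_n+1)\cdots(x_n+m-2)}{(m-1)!},\qquad b:=Q(he_n)>0.$$
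Then $\|Q\|=0$, $Q(e_n)=1$, $Q(z_i)=b$, and $Q$ vanishes on the rest of $E$. Fix a smooth $\psi$ supported in $B(0,1/2)$ with $\psi(0)=1$, and set
$$H:=Q-b\sum_{z_i\in S}\psi(\cdot-z_i).$$
Then $H|_S=0$, $H(e_n)=1$ and $\|H\|\le CbD^{1/p}$. Hence $G:=H-T(H|_E)+T0-Q$ satisfies
\begin{equation}\label{G}
\|G\|\le CAbD^{1/p}.
\end{equation}
Moreover $G(z_i)=-b$ for all $i$, and $G$ vanishes at $e_n$ and on the rest of $E$.

A polynomial of degree less than $m$ that vanishes on $E'$ vanishes on the $m-1$ hyperplanes where $Q=0$, so it is a multiple of $Q$. Thus polynomials of degree less than $m$ are determined by their values on $E'\cup\{e_n\}$. As $G$ vanishes there, the Sobolev--Poincar\'e inequality bounds a H\"older norm of $G$ on $B(0,20mk)$ by $C(k)\|G\|$. For small $h$ this gives
$$|G(z_i)-G(a_i)|\le k^{-1/p}\|G\|\qquad(1\le i\le k).$$
Next, $G(a_i)$ is, up to sign, the $m$-th difference of $G$ at $a_i,a_i+e_1,\dots,a_i+me_1$. This difference annihilates polynomials of degree less than $m$, so $|G(a_i)|\le C\|\nabla^mG\|_{L^p(B(a_i,2m))}$. These $k$ cubes are disjoint, hence $|G(a_i)|\le Ck^{-1/p}\|G\|$ for some $i$. Therefore $b\le Ck^{-1/p}\|G\|$, and \eqref{G} finishes the proof. \qed

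\section{Proof of Theorem \ref{upper}}

Fix $E$ with $\#E=N$. We need two lemmas.

\begin{lem}\label{cells}
There are a linear map $\Pi:\LR\to\LR$, a partition of $\R^n$ into measurable sets $U_1,\dots,U_L$ with $L\le CN$, and functions $\psi_i\ge0$ vanishing off $U_i$ with $\|\psi_i\|_p\le C$, such that for all $F$,
$$\Pi F=F\text{ on }E,\qquad\|\Pi F\|\le C\|F\|,\qquad|\nabla^m\Pi F|\le\sum_i\|F\|_i\,\psi_i\ \text{ a.e.},$$
where $\|F\|_i:=\|\nabla^m\Pi F\|_{L^p(U_i)}$.
\end{lem}

\begin{lem}\label{major}
For each nonzero $g\ge0$ in $L^p(\R^n)$ there are a linear map $T:\R^E\to C^\infty(\R^n)$ of depth $D_0(m,n)$ with $Tf|_E=f$, and a function $h$ with $\|h\|_p\le C\|g\|_p$, such that
$$|\nabla^mF|\le g\text{ a.e.}\quad\Longrightarrow\quad|\nabla^mT(F|_E)|\le h\text{ everywhere}.$$
\end{lem}

We first deduce the theorem from these lemmas. Abbreviate $T(F|_E)$ to $TF$. We claim that for any $\nu_1,\dots,\nu_L>0$ with $\sum\nu_i\le2$ there are an extension operator $T$ of depth $D_0$ and numbers $b_i\ge0$ with
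\begin{equation}\label{price}
\|TF\|^p\le C_1\sum_ib_i\|F\|_i^p\quad(\text{all }F),\qquad\sum_ib_i\nu_i\le\tfrac12.
\end{equation}
Apply Lemma \ref{major} to $g=\sum\nu_i^{1/p}\psi_i$, enlarging one $\psi_i$ if $g$ would vanish. By Lemma \ref{cells},
$$|\nabla^mTF(y)|\le h(y)\max_i\nu_i^{-1/p}\|F\|_i$$
wherever $h(y)<\infty$. Fix such a $y$ and a multi-index $\beta$ of order $m$. The Hahn--Banach theorem and Jensen's inequality give a probability vector $(k_i)$, independent of $F$, with $|\partial^\beta TF(y)|^p\le h(y)^p\sum_ik_i\nu_i^{-1}\|F\|_i^p$. Summing over any finite family $(F_l)$ and then integrating, we obtain
$$\sum_l\|TF_l\|^p\le\frac{C_1}2\max_i\nu_i^{-1}\sum_l\|F_l\|_i^p .$$
So the convex cone of vectors $\bigl(\sum_l[\|TF_l\|^p-\frac{C_1}{2\nu_i}\|F_l\|_i^p]\bigr)_{i\le L}$ misses the open positive orthant. Separating the two sets gives a probability vector $(\pi_i)$ for which \eqref{price} holds with $b_i=\pi_i/(2\nu_i)$.

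We now apply \eqref{price} repeatedly, producing $T_1,T_2,\dots$. Let $s_i$ be the sum of the numbers $b_i$ from the first $t$ applications. We maintain
\begin{equation}\label{barrier}
s_i<L+t\quad(\text{all }i),\qquad\sum_i(L+t-s_i)^{-1}\le1,
\end{equation}
which holds for $t=0$. Given \eqref{barrier}, put $y_i=(L+t+1-s_i)^{-1}$ and $\sigma=\sum y_i^2$. Since $(L+t-s_i)^{-1}\ge y_i+y_i^2$, we have $\sum y_i+\sigma\le1$. Use \eqref{price} with $\nu_i=y_i+y_i^2/\sigma$. Then $b_iy_i\le\frac12$ and $\sum b_iy_i^2\le\sigma/2$. Hence $s_i+b_i<L+t+1$ and
$$\sum_i\frac1{L+t+1-s_i-b_i}=\sum_i\frac{y_i}{1-b_iy_i}\le\sum_i(y_i+2b_iy_i^2)\le1 .$$
This is \eqref{barrier} for $t+1$.

For $t=\lfloor D/D_0\rfloor$, the extension operator $T=(T_1+\dots+T_t)/t$ has depth $D$. By convexity,
$$\|TF\|^p\le C_1\frac{L+t}t\sum_i\|F\|_i^p\le C(1+N/D)\|F\|^p .$$
Taking the infimum over $F$ with $F|_E=f$ proves Theorem \ref{upper}. It remains to establish the two lemmas.

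\subsection{Nets and partitions of unity}

Fix $q$ with $\max(1,n/m)<q<p$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and let $g^*:=(\mathcal M|g|^q)^{1/q}$, so that $\|g^*\|_p\le C\|g\|_p$. By the Sobolev--Poincar\'e inequality there are polynomials $P_{x,\delta}F$ of degree less than $m$, linear in $F$ and equal to $F$ at $x$, such that for $a\ge1$ and $B=B(x,a\delta)$,
\begin{equation}\label{sob}
\sup_B|F-P_{x,\delta}F|\le C(a)\,\delta^m\Bigl(\frac1{|B|}\int_B|\nabla^mF|^q\Bigr)^{1/q}.
\end{equation}

After a dilation, $\operatorname{diam}E<1/2$. Let $\delta_j=2^{-j}$, and choose $J\ge1$ so that distinct points of $E$ are more than $12\delta_J$ apart. Choose $E_0\subseteq\dots\subseteq E_J=E$, with $E_j$ a maximal $\delta_j$-separated subset of $E$. A \underline{vertex} of generation $j$ is a pair $v=(x_v,j)$ with $x_v\in E_j$. We put $\delta_v=\delta_j$ and $B_v=B(x_v,6\delta_v)$. There is a single vertex $o$ of generation $0$.

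Let $u,v$ have generations $j,j+1$. We call $u\to v$ a \underline{narrow step} if $|x_u-x_v|\le12\delta_v$, and a \underline{wide step} if $|x_u-x_v|\le300\delta_v$. Narrow and wide \underline{chains} are sequences of vertices joined by such steps. If a narrow chain leads from $u$ to $v$, then $|x_u-x_v|\le12\delta_u$. Every vertex can be reached from $o$ by a narrow chain.

For $v$ of generation $j\ge1$, choose smooth $\theta_v\ge0$ supported in the interior of $B(x_v,4\delta_j)$, with $|\partial^\beta\theta_v|\le C\delta_j^{-|\beta|}$ for $|\beta|\le m$. We arrange that their sum $\chi_j$ over generation $j$ is at most $1$, and equals $1$ where $\dist(\cdot,E)\le2\delta_j$. Put $\theta_o=\chi_0=1$ and $\chi_{J+1}=0$. Then $\chi_j=1$ on the support of $\chi_{j+1}$, so the functions
$$\varphi_v:=\theta_v(1-\chi_{j+1})\qquad(v\text{ of generation }j)$$
sum to $1$. On $V_v:=\{\varphi_v\ne0\}$ we have $\dist(\cdot,E)>\delta_j$ if $j<J$, and $\dist(\cdot,E)<4\delta_j$ if $j>0$. Hence $V_v$ meets at most $C(n)$ sets $V_u$, all of generation $j-1$, $j$ or $j+1$. A point $x\in E$ lies only in $V_{(x,J)}$.

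\subsection{Proof of Lemma \ref{cells}}

Let $P_v=P_{x_v,\delta_v}F$ and $F_1=\sum\varphi_vP_v$. Then $F_1=F$ on $E$. On $V_v$, write $F_1=P_v+\sum_u\varphi_u(P_u-P_v)$ and use \eqref{sob}. This gives $|\nabla^mF_1|\le C(\nabla^mF)^*$, so $\|F_1\|\le C\|F\|$.

Call $(x,j)$ \underline{quiet} if $0<j<J$ and $E_{j+1}\cap B(x,12\delta_j)=\{x\}$. At most $CN$ vertices are not quiet. Indeed, suppose $x'\in E_{j+1}$ and $0<|x-x'|\le12\delta_j$. Then $x,x'$ do not both lie in $E_{j-4}$ (taken empty if $j<4$). So one of them first appears in a generation between $j-3$ and $j+1$, and we charge $(x,j)$ to that point. No point is charged more than $C$ times.

A \underline{run} is a maximal sequence of quiet vertices $(x,a),(x,a+1),\dots,(x,b)$. Each run is followed by a vertex that is not quiet, so there are at most $CN$ runs. If $v=(x,j)$ is quiet, the only other sets $V_u$ that can meet $V_v$ have $u=(x,j\pm1)$. Thus the unions $V$ of the sets $V_v$ over the runs are pairwise disjoint and miss $E$. On such a $V$, the function $\sum\varphi_vP_v$ involves only the polynomials of the run and at most two others, $P'$ and $P''$.

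The minimum of $\|\nabla^m\sum\varphi_vP_v\|_{L^p(V)}$ over all choices of the polynomials of the run, of degree less than $m$, is a seminorm of $(P',P'')$. Choose minimizers for a basis of its kernel and for an Auerbach basis of a complement, and extend linearly. This choice attains the minimum up to a factor $C$. Make this replacement in every run, and call the resulting function $\Pi F$. Then $\Pi F=F$ on $E$ and $\|\Pi F\|\le C\|F_1\|$.

The sets $V$, together with the $V_v$ for $v$ not quiet, cover $\R^n$. On each of them, $\Pi F$ depends linearly on at most $C$ of the original $P_v$. Shrink these sets to a partition $(U_i)$. Then $\nabla^m\Pi F|_{U_i}$ ranges over a subspace of $L^p$ of dimension at most $C$. Take an Auerbach basis $(\Phi_l)$ of this subspace and put $\psi_i=\sum_l|\Phi_l|$. \qed

\subsection{Proof of Lemma \ref{major}}

Given $C_0\ge1$, let $\mu$ be the least integer with $\mu\ge m$ and $2^\mu\ge C_0$. Let $\cP$ be the space of polynomials of degree at most $\mu$. For a chain $\gamma$, let $\gamma^-$ be $\gamma$ without its last vertex. The following is proved in Section 4.

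\begin{lem}\label{poly}
Let $\omega_v>0$ satisfy $C_0^{-1}\le\omega_u/\omega_v\le C_0$ for all wide steps $u\to v$. There are linear maps $\R^E\ni f\mapsto P_\gamma\in\cP$, indexed by the narrow chains from $o$, with the following properties, where $C=C(m,n,C_0)$.

\textup{(a)} $\deg P_o<m$. For each vertex $v$, all $P_\gamma$ with $\gamma$ ending at $v$ are determined by the values of $f$ on one set of at most $C$ points.

\textup{(b)} Suppose there are polynomials $P_v^*$ of degree less than $m$ with $|P_v^*-f|\le\omega_v$ on $E\cap B_v$ for all $v$, and $|P_v^*-P_u^*|\le\omega_v$ on $B_v$ for all wide steps $u\to v$. Then, for $\gamma$ ending at $v\ne o$,
$$|P_\gamma-f|\le C\omega_v\text{ on }E\cap B_v,\qquad|P_\gamma-P_{\gamma^-}|\le C\omega_v\text{ on }B_v .$$
\end{lem}

We apply it with
$$\omega_v=\delta_v^mw_v,\qquad w_v:=\sup_{r\ge\delta_v}\Bigl(\frac1{|B(x_v,r)|}\int_{B(x_v,r)}g^q\Bigr)^{1/q}.$$
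The hypothesis holds with $C_0=C_0(m,n)$, and $w_v\le Cg^*$ on $B_v$. Let $|\nabla^mF|\le g$ and $f=F|_E$. By \eqref{sob}, the polynomials $P_{x_v,\delta_v}F$ satisfy the assumption of (b) up to a constant factor, so its conclusion holds. When $\gamma$ ends at $(x,J)$, add the constant $f(x)-P_\gamma(x)$ to $P_\gamma$. This affects only the constants in (a) and (b).

For $\gamma=(v_0,\dots,v_j)$, put $|\gamma|=j$ and $\theta_\gamma=\theta_{v_0}\cdots\theta_{v_j}$. Such a product over consecutive generations vanishes unless the sequence is a narrow chain. Hence $\sum_{\gamma^-=\gamma_0}\theta_\gamma=\theta_{\gamma_0}\chi_{|\gamma_0|+1}$, and the $\theta_\gamma$ with $\gamma$ ending at $v$ sum to $\theta_v$. Define
\begin{equation}\label{T}
Tf:=\sum_\gamma\theta_\gamma(1-\chi_{|\gamma|+1})P_\gamma=P_o+\sum_{|\gamma|\ge1}\theta_\gamma(P_\gamma-P_{\gamma^-}).
\end{equation}
In the first sum, a chain ending at $v$ contributes only on $V_v$. So $Tf|_E=f$, and $T$ has depth $D_0(m,n)$ by (a).

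Differentiate $\theta_\gamma$ by the Leibniz rule and sum over the chains. An undifferentiated factor contributes at most $\chi_i\le1$, and at most $m$ factors are differentiated. Thus, for $|\beta|\le m$,
\begin{equation}\label{leib}
\sum_{|\gamma|=j}|\partial^\beta\theta_\gamma|\le C\Bigl(\sum_{i\le j}\delta_i^{-1}\Bigr)^{|\beta|}\le C\delta_j^{-|\beta|}.
\end{equation}

Let $c_0$ be a small constant. Say that generation $j\ge1$ is \underline{thick} at $y$ if $\dist(\cdot,E)\le c_0\delta_j$ on $B(y,\delta_j)$. By Markov's inequality, we may fix $c_0$ so that thickness implies
\begin{equation}\label{remez}
\sup_{B(y,\delta_j)}|P|\le2\max_{E\cap B(y,2\delta_j)}|P|\qquad(P\in\cP).
\end{equation}
Call $v$ \underline{porous} if some $z_v\in B(x_v,5\delta_v)$ has $\dist(z_v,E)>c_0\delta_v$.

Fix $y$. Let $j$ be the last generation that is thick at $y$, or $j=0$ if there is none. Let $F_j$ be the last expression in \eqref{T}, restricted to $|\gamma|\le j$. If $j=0$, then $\nabla^mF_j=0$. Otherwise $\chi_0=\dots=\chi_j=1$ near $y$, so there
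$$F_j=P+\sum_{|\gamma|=j}\theta_\gamma(P_\gamma-P),\qquad P:=P_{y,\delta_j}F .$$
If $y\in\operatorname{supp}\theta_\gamma$, then (b), \eqref{sob} and \eqref{remez} give $|P_\gamma-P|\le C\delta_j^mg^*(y)$ on $B(y,\delta_j)$. By \eqref{leib}, $|\nabla^mF_j(y)|\le Cg^*(y)$. Every $v$ of generation greater than $j$ with $y\in\operatorname{supp}\theta_v$ is porous. Estimating the remaining terms of \eqref{T} by (b) and \eqref{leib}, we find
$$|\nabla^mTf|\le h:=Cg^*+C\sum_{v\text{ porous}}w_v\mathbf 1_{B_v}.$$
The cubes $H_v=B(z_v,c_0\delta_v/2)\subseteq B_v$ have bounded overlap, since $\dist(\cdot,E)$ is comparable to $\delta_v$ on $H_v$. So for $\phi\ge0$,
$$\sum_{v\text{ porous}}w_v\int_{B_v}\phi\le C\sum_{v\text{ porous}}\int_{H_v}g^*\,\mathcal M\phi\le C\|g\|_p\|\phi\|_{p/(p-1)} .$$
By duality, $\|h\|_p\le C\|g\|_p$. \qed

\section{Proof of Lemma \ref{poly}}

We first prove a selection result on abstract trees, Lemma \ref{ML}. Applied to wide chains, it shows that the relevant seminorms are described by functionals of bounded depth. We then repeat its construction on narrow chains, keeping track of depth. In this section, constants depend only on $m,n,C_0$ and on the parameter $K$ introduced below.

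\subsection{Seminorms on trees}

Let $d=\dim\cP$. For each $0<\eta<1$ there is a finite set $\Lambda(\eta)\subseteq[1,\infty)^n$ with this property: if $a_\beta\ge0$ $(|\beta|\le\mu)$ are not all zero, then
\begin{equation}\label{resc}
\sum_{\beta\ne\alpha}a_\beta\lambda^\beta\le\eta\,a_\alpha\lambda^\alpha\quad\text{for some }\alpha\text{ and some }\lambda\in\Lambda(\eta).
\end{equation}
To see this, take $\lambda_i=2^{j(\mu+1)^{i-1}}$ with $j=0,1,\dots$. The $\lambda^\beta$ are powers of $2^j$ with distinct integer exponents. So the ratio of two nonzero terms lies in $[\eta/d,d/\eta]$ for boundedly many $j$. For some $j\le C(\eta)$ no ratio does, and we take the largest term.

Put $\eta_d=1/2$. For $r=d-1,\dots,0$, put
$$\eta_r'=2^{-\mu-1}\eta_{r+1},\qquad\Lambda_r=\Lambda(\eta_r'/2),\qquad\eta_r=\eta_r'/(36\,\bar\lambda_r^\mu),$$
where $\bar\lambda_r$ is the largest coordinate occurring in $\Lambda_r$. Fix $R\ge600$ so that $\kappa:=(1+300/R)^\mu-1\le\eta_0/4$.

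By a \underline{tree} we mean a finite rooted tree whose nodes $t$ carry $x_t\in\R^n$ and $\delta_t,\omega_t>0$ such that, with $t^-$ the parent of $t$,
$$\delta_t=\delta_{t^-}/2,\qquad|x_t-x_{t^-}|\le300\delta_t,\qquad C_0^{-1}\le\omega_t/\omega_{t^-}\le C_0 .$$
We write $u\le v$ if $v$ is $u$ or a descendant of $u$; then $|x_u-x_v|\le300\delta_u$. Paths always descend, and are written $[u,v]$, $(u,v]$, etc. A subtree with root $u$ is a union of paths $[u,v]$. For a family $(P_t)$ on a subtree, $\Delta P_t$ means $P_t-P_{t^-}$, or $0$ at its root.

For $\rho\in[R,\infty)^n$ and a polynomial $P=\sum c_\alpha(x-x_t)^\alpha$ of any degree, let
$$\|P\|_{t,\rho}=\sum|c_\alpha|\rho^\alpha\delta_t^{|\alpha|},\qquad|P|_{t,\rho}=\|P\|_{t,\rho}/\omega_t .$$
We omit $\rho$ when $\rho=(R,\dots,R)$. The norm $\|\cdot\|_{t,\rho}$ is submultiplicative, increases with $\rho$, and decreases along paths. Only boundedly many $\rho$ will occur. On $\cP$, the resulting norms at equal or adjacent nodes are therefore comparable. By the binomial theorem,
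\begin{equation}\label{shift}
\|P(\cdot+x_v-x_t)-P\|_{t,\rho}\le\kappa\|P\|_{t,\rho}\qquad(P\in\cP,\ t\le v).
\end{equation}

Let $J_v$ denote the Taylor polynomial of degree $\mu$ at $x_v$. For $t<v$, the coefficients of a polynomial $e$ about $x_v$ satisfy $\sum|c_\alpha|(R\delta_t/2)^{|\alpha|}\le\|e\|_t$. So for $t\le v$ we have $\|J_ve\|_t\le C\|e\|_t$ and $\|e-J_ve\|_v\le C(\delta_v/\delta_t)^{\mu+1}\|e\|_t$. Since $2^\mu\ge C_0$, it follows that
\begin{equation}\label{trunc}
|e_t|_t\le1\text{ on }(u,v]\quad\Longrightarrow\quad|J_ve_t|_t\le C\ \text{ and }\sum_{t\in(u,v]}|e_t-J_ve_t|_v\le C .
\end{equation}

A \underline{system} on a tree is a family of seminorms $M_t$ on $\R^E\times\R[x]$ such that
\begin{equation}\label{ax}
M_t(0,P)\le C_0|P|_t,\qquad M_t(0,\phi P)\le\|\phi\|_tM_t(0,P)\qquad(\phi,P\in\R[x]).
\end{equation}
Its \underline{refinements} are defined by $M^0=M$ and
$$M_u^{\ell+1}(f,P)=\max_{v\ge u}\ \inf_{e_t\in\R[x]}\ \max\Bigl\{\max_{t\in(u,v]}|e_t|_t,\ M_v^\ell\Bigl(f,P+\sum_{t\in(u,v]}e_t\Bigr)\Bigr\}.$$
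These are again systems: for the first inequality in \eqref{ax} let the first $e_t$ be $-P$, and for the second multiply each $e_t$ by $\phi$. They increase with $\ell$, and they can only decrease when computed in a subtree. From \eqref{trunc} and \eqref{ax} we get:
\begin{equation}\label{R1}
\begin{gathered}
\text{if }M_u^{\ell+1}(f,P)\le1\text{ and }v\ge u,\text{ there are }e_t\in\cP\ (t\in(u,v])\\
\text{with }|e_t|_t\le C\text{ and }M_v^\ell\bigl(f,P+\textstyle\sum e_t\bigr)\le C .
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{R2}
M_v^\ell(f,P)\le C(j)M_u^{\ell+1}(f,P)\quad\text{if $v$ lies $j$ steps below $u$.}
\end{equation}

We also need a standard way to minimize a seminorm linearly.

\begin{lem}\label{select}
Let $M=\sup_i|\xi_i|$ be a seminorm on $Y\times V$, where the $\xi_i$ are linear functionals and $\dim V\le d$. There is a linear map $w:Y\to V$ with $M(y,w(y))\le(1+2d)\inf_wM(y,w)$, such that $w(y)$ is determined by at most $d$ of the numbers $\xi_i(y,0)$.
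\end{lem}

\begin{proof}
Among the functionals $\xi_i(0,\cdot)$, choose a basis $(\xi_i(0,\cdot))_{i\in I}$ of their span whose determinant has at least half the supremal absolute value. By Cramer's rule, each $\xi_j(0,\cdot)$ has coefficients of size at most $2$ in this basis. Let $w(y)$ solve $\xi_i(0,w)=-\xi_i(y,0)$, $i\in I$, linearly in the right-hand sides. For any $w$ and $j$,
$$|\xi_j(y,w(y))|\le|\xi_j(y,w)|+2\sum_{i\in I}|\xi_i(0,w-w(y))|=|\xi_j(y,w)|+2\sum_{i\in I}|\xi_i(y,w)|.\qedhere$$
\end{proof}

\subsection{Labels}

A \underline{label} of rank $r$ is a pair $(\cA,\rho)$. Here $\cA$ is a set of $r$ multi-indices of order at most $\mu$, and $\rho=R\lambda^{(0)}\cdots\lambda^{(r-1)}$ is a coordinatewise product with $\lambda^{(i)}\in\Lambda_i$. We attach to it the spaces
$$W=\{P\in\R[x]:\partial^\alpha P\equiv0\text{ for all }\alpha\in\cA\},\qquad W_0=W\cap\cP .$$
For every $y$, the space $W$ is spanned by the monomials $(x-y)^\beta$ that are divisible by no $(x-y)^\alpha$ with $\alpha\in\cA$.

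Let $X_{t,\alpha,\rho}$ be the positive multiple of $(x-x_t)^\alpha$ with $|X_{t,\alpha,\rho}|_{t,\rho}=1$. Define the \underline{cost}
$$\epsilon_t^\ell(\alpha,\rho,\eta):=\inf\bigl\{M_t^\ell(0,G):G\in\cP,\ |G-X_{t,\alpha,\rho}|_{t,\rho}\le\eta\bigr\}\le C_0 .$$
Put $\ell_d=1$. For $r=d-1,\dots,0$, put
$$Z_r=(\mu+1)d\,\#\Lambda_r,\quad\ell_r^*=(\mu+1)(\ell_{r+1}+2),\quad\ell_r^\sharp=\ell_r^*+Z_r(\ell_{r+1}+1),\quad\ell_r=\ell_r^\sharp+\ell_r^* .$$
A tree with a system is \underline{$K$-admissible} for the label if $\sum_t\epsilon_t^{\ell_r}(\alpha,\rho,\eta_r)\le K$ along every path, for each $\alpha\in\cA$. In rank $0$ this is no restriction.

\begin{lem}\label{ML}
Suppose a tree with root $u_0$ and system $M$ is $K$-admissible for a label of rank $r$. Then there are linear maps $\R^E\times\cP\ni(f,P)\mapsto P_t\in P+W_0$ with $P_{u_0}=P$ and
$$|\Delta P_t|_t+M_t(f,P_t)\le CM_{u_0}^{\ell_r}(f,P)\qquad(\text{all }t).$$
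\end{lem}

Until this lemma is proved, we fix a label and a tree that is $K$-admissible for it. Admissibility lets us take the increments in \eqref{R1} from $W_0$.

\begin{lem}\label{transport}
If $\ell<\ell_r$, $M_u^{\ell+1}(f,P)\le1$ and $v\ge u$, then there are $w_t\in W_0$ $(t\in(u,v])$ with $|w_t|_t\le C$ and $M_v^\ell(f,P+\sum w_t)\le C$.
\end{lem}

\begin{proof}
The nodes $t,i$ below range over $(u,v]$, and $\alpha$ ranges over $\cA$. Take $e_t$ from \eqref{R1}. By admissibility there are $\epsilon_t>0$ with $\sum\epsilon_t\le C$, and $G_{t,\alpha}\in\cP$, such that
$$|G_{t,\alpha}-X_{t,\alpha,\rho}|_{t,\rho}\le\tfrac12,\qquad M_t^{\ell+1}(0,G_{t,\alpha})\le\epsilon_t .$$
By \eqref{R1}, $G_{t,\alpha}=G'_{t,\alpha}+\sum_{i>t}e_{t,\alpha,i}$, where $M_v^\ell(0,G'_{t,\alpha})\le C\epsilon_t$ and $|e_{t,\alpha,i}|_{i,\rho}\le C\epsilon_t$.

By sorting monomials, any polynomial $e$ can be written as $\sum\phi_\alpha X_{t,\alpha,\rho}+w$, with $w\in W$ and $\sum\|\phi_\alpha\|_{t,\rho}+|w|_{t,\rho}=|e|_{t,\rho}$. Replacing $X_{t,\alpha,\rho}$ by $G_{t,\alpha}$ leaves an error of norm at most $\frac12|e|_{t,\rho}$. Iterating finitely often, we get
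\begin{equation}\label{div}
e=\sum_\alpha\phi_{t,\alpha}G_{t,\alpha}+\tilde w_t+z_t,\qquad\sum_\alpha\|\phi_{t,\alpha}\|_{t,\rho}+|\tilde w_t|_{t,\rho}\le2|e|_{t,\rho},
\end{equation}
with $\tilde w_t\in W$ and $|z_t|_v\le\epsilon_t$. Going down the path, apply \eqref{div} at $t$ to
$$\tilde e_t:=e_t+\sum_{i<t}\sum_\alpha\phi_{i,\alpha}e_{i,\alpha,t}.$$
The numbers $b_t=|\tilde e_t|_{t,\rho}$ satisfy $b_t\le C+C\sum_{i<t}\epsilon_ib_i$, so $b_t\le C$ by Gronwall's inequality. Summing over $t$ gives
$$\sum e_t-\sum\tilde w_t=\sum\phi_{t,\alpha}G'_{t,\alpha}+\sum z_t .$$
By \eqref{ax}, the seminorm $M_v^\ell(0,\cdot)$ of the right side is at most $C\sum\epsilon_t\le C$. By \eqref{trunc}, we may take $w_t=J_v\tilde w_t$.
\end{proof}

\subsection{Proof of Lemma \ref{ML}}

We use downward induction on $r$. If $W_0=0$, in particular if $r=d$, then Lemma \ref{transport} shows that $P_t=P$ works. So let $W_0\ne0$, and assume the lemma in rank $r+1$.

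A \underline{successor} is a pair $(\alpha,\lambda)$ with $x^\alpha\in W_0$ and $\lambda\in\Lambda_r$. It determines the label $(\cA\cup\{\alpha\},\lambda\rho)$ of rank $r+1$. Since $X_{t,\beta,\lambda\rho}=\lambda^{-\beta}X_{t,\beta,\rho}$ and $\bar\lambda_r^\mu\eta_r\le\eta_{r+1}$, we have $\epsilon_t^\ell(\beta,\lambda\rho,\eta_{r+1})\le\epsilon_t^\ell(\beta,\rho,\eta_r)$ for $\beta\in\cA$. So the inductive hypothesis, applied to the system $M^{\ell-\ell_{r+1}}$, gives the following.

\medskip
\noindent\textbf{(IH)} \emph{Let $\ell_{r+1}\le\ell\le\ell_r$ and let $(\alpha,\lambda)$ be a successor. Suppose $\sum\epsilon_t^\ell(\alpha,\lambda\rho,\eta_{r+1})\le K'$ along all paths of a subtree with root $a$. Then on this subtree there are linear maps $(f,P)\mapsto P_t\in P+W_0$ with $P_a=P$ and}
$$|\Delta P_t|_t+M_t^{\ell-\ell_{r+1}}(f,P_t)\le C(K')M_a^\ell(f,P).$$

The next lemma, proved in the following subsection, is a consequence of (IH).

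\begin{lem}\label{damp}
There is a constant $K_1$ with the following property. Let $0\le\ell\le\ell_r^\sharp$, $G\in W_0$ and $M_u^{\ell+\ell_r^*}(0,G)\le1$. Then there are $\Gamma_t\in W_0$ $(t\ge u)$ with $\Gamma_u=G$ and
$$|\Delta\Gamma_t|_t+M_t^\ell(0,\Gamma_t)\le C .$$
If $\Gamma_v\ne0$, then $[u,v]$ splits into at most $\mu+1$ paths, on each of which $\sum\epsilon_t^\ell(\alpha,\lambda\rho,\eta_r')\le K_1$ for some successor $(\alpha,\lambda)$.
\end{lem}

Call a path \underline{short} if it splits in this way for $\ell=\ell_r^\sharp$.

\medskip
\noindent\emph{Step 1: Linear corrections.} Apply Lemma \ref{damp} with $\ell=0$. Using $e_t=\Delta\Gamma_t$ in the definition of the refinements, we see by induction on $\ell'$ that $M_t^{\ell'}(0,\Gamma_t)\le C$ for all $t\ge u$ and all $\ell'$. Hence
\begin{equation}\label{stab}
M_u^{\ell_r}(0,G)\le CM_u^{\ell_r^*}(0,G)\qquad(G\in W_0).
\end{equation}
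We deduce that there are linear maps $\cL_t^u:W_0\to W_0$ $(t\ge u)$, with $\cL_u^u$ the identity, such that
\begin{equation}\label{lift}
|\Delta(\cL_t^uG)|_t+M_t(0,\cL_t^uG)\le CM_u^{\ell_r^*}(0,G),\qquad\cL_v^u=0\text{ unless }[u,v]\text{ is short}.
\end{equation}
Indeed, split $W_0$ into the kernel of $M_u^{\ell_r^*}(0,\cdot)$ and a complement. On an Auerbach basis of the complement, define $\cL_t^uG=\Gamma_t$, using \eqref{stab} and Lemma \ref{damp} with $\ell=\ell_r^\sharp$. On the kernel let $\cL_t^uG=G$; then $M_t(0,G)=0$ by \eqref{R2}. If the kernel contains some $G\ne0$, then every path from $u$ is short. This follows from Lemma \ref{damp} for a large multiple of $G$, since bounded increments cannot bring that multiple to zero in our finite tree.

\medskip
\noindent\emph{Step 2: Stages.} List the successors periodically as $(\alpha_k,\lambda_k)$, $k\ge0$, so that any $d\,\#\Lambda_r$ consecutive terms include them all. Write
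$$\epsilon_t(k)=\epsilon_t^{\ell_r^\sharp}(\alpha_k,\lambda_k\rho,\eta_{r+1}),\qquad\epsilon_t'(k)=\epsilon_t^{\ell_r^\sharp}(\alpha_k,\lambda_k\rho,\eta_r')\ge\epsilon_t(k).$$
We assign to each node an integer $k\ge0$, its \underline{stage}, so that along every path the following hold for a constant $K_2$.
\begin{itemize}
\item[(S1)] The stage increases by $0$ or $1$ at each step, and $\sum\epsilon_t(k)\le K_2$ over the nodes of stage $k$.
\item[(S2)] If the path meets stages $k-1$ and $k+1$, then $\sum\epsilon_t'(k)>K_1$ over its nodes of stage $k$.
\end{itemize}
For example, start in stage $0$, and leave stage $k$ just after the running sum of $\epsilon_t(k)$ over that stage exceeds $K_1$. Step 3 works for any assignment satisfying (S1) and (S2).

A \underline{restart} is the root, or a node at which the stage increases to a multiple of $Z_r$. If $u<u'$ are consecutive restarts on a path and $u\ne u_0$, then $[u,u']$ is not short. Indeed, it contains $\mu+1$ disjoint blocks of $d\,\#\Lambda_r$ complete stages. Any splitting into at most $\mu+1$ paths leaves one block intact. By (S2), the sum for every successor exceeds $K_1$ on that block.

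\medskip
\noindent\emph{Step 3: The construction.} We make linear choices and estimate them assuming $M_{u_0}^{\ell_r}(f,P)\le1$. Put $\widehat P_{u_0}=P$. At any other restart $u$, use Lemma \ref{select} to choose $\widehat P_u\in P+W_0$ nearly minimizing $M_u^{\ell_r^\sharp}(f,\cdot)$. By Lemma \ref{transport}, $M_u^{\ell_r^\sharp}(f,\widehat P_u)\le C$.

Starting from $P_u^u=\widehat P_u$, we define $P_t^u$ down to and including the next restarts. At $u$, and at each later node $a$ where a stage begins, apply (IH) to the current polynomial on the subtree of descendants with the same stage. This is allowed by (S1). On passing to the next stage, keep the polynomial unchanged and use \eqref{R2}. Each stage lowers the index of the refinement by $\ell_{r+1}+1$, and there are at most $Z_r$ stages. Hence $P_t^u\in P+W_0$ and
$$|\Delta P_t^u|_t+M_t^{\ell_r^*}(f,P_t^u)\le C .$$
For a restart $u\ne u_0$ with preceding restart $\bar u$, put $G_u=P_u^{\bar u}-\widehat P_u$. Then $G_u\in W_0$ and $M_u^{\ell_r^*}(0,G_u)\le C$. Put $G_{u_0}=0$. If $u$ is the last restart on $[u_0,t]$, define
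\begin{equation}\label{Pt}
P_t:=P_t^u+\cL_t^uG_u .
\end{equation}
At the next restart $u'$ we have $\cL_{u'}^uG_u=0$ by Step 2, while $P_{u'}=\widehat P_{u'}+G_{u'}=P_{u'}^u$. So formula \eqref{Pt} for $u$ remains valid at $t=u'$. The required bounds now follow from \eqref{lift}. \qed

\subsection{Proof of Lemma \ref{damp}}

We may assume $G\ne0$. In this proof $|\cdot|_t$ stands for $|\cdot|_{t,\rho}$, and $\zeta=\eta_r$. Let $\pi_k$, $\pi_{<k}$, $\pi_{\ge k}$ extract the terms of the indicated degrees; inside $|\cdot|_t$, the expansion is about $x_t$.

We first construct $P_t\in W_0$, starting from $P_u=G$. Along each path the construction runs through rounds $k=\mu,\mu-1,\dots,0$, and it may terminate in any round. Put $\ell(k)=\ell+(k+1)(\ell_{r+1}+2)$. Round $k$ begins at a node $a$, with $P_a$ and an auxiliary nonzero $Q\in W_0$ such that
\begin{equation}\label{inv}
M_a^{\ell(k)}(0,P_a)+M_a^{\ell(k)}(0,Q)\le C,\qquad|P_a|_a\le C|Q|_a,\qquad|\pi_{\ge k+1}Q|_a\le\zeta|Q|_a .
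\end{equation}
For $k=\mu$, take $a=u$ and $Q=G$. Unless the construction terminates or the path ends, the round will reach a node $b$ and a nonzero $Q'\in W_0$ with
\begin{equation}\label{exit}
M_b^{\ell(k-1)+1}(0,Q')\le C,\qquad|P_b|_b\le C|Q'|_b,\qquad|\pi_{<k}Q'|_b\ge\tfrac\zeta2|Q'|_b .
\end{equation}
This cannot happen when $k=0$.

If $|\pi_{<k}Q|_a>\zeta|Q|_a$, take $b=a$ and $Q'=Q$. Otherwise, write the degree $k$ part of $Q$ about $x_a$ as $H(x-x_a)$. For $t\ge a$, put
$$H_t=H(x-x_t),\qquad s_t=|H_t|_t,\qquad\tau_t=\sum_{i\in(a,t]}1/s_i .$$
Then $s_a\ge\frac23|Q|_a$ and $|Q-H_a|_a\le3\zeta s_a$. Since $\omega_ts_t$ is proportional to $\delta_t^k$, \eqref{shift} gives
\begin{equation}\label{high}
|\pi_{\ge k}e|_t/s_t\le2|e|_i/s_i\qquad(e\in\cP,\ a\le i\le t).
\end{equation}
Put $Q_a=Q$. For each $t>a$, Lemma \ref{transport} gives $Q_t=Q+\sum_{i\in(a,t]}w_i\in W_0$ with $|w_i|_i\le C$ and $M_t^{\ell(k)-1}(0,Q_t)\le C$; the $w_i$ may depend on $t$. The part of $H_a$ of degree at least $k$ about $x_t$ is $H_t$. So by \eqref{high}, for a small constant $c_1$,
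\begin{equation}\label{near}
|\pi_{\ge k}Q_t-H_t|_t\le(6\zeta+C\tau_t)s_t\le7\zeta s_t\qquad\text{if }\tau_t\le c_1 .
\end{equation}

Let $\mathcal S$ be the largest subtree with root $a$ on which $\tau_t\le c_1$ and $|\pi_{<k}Q_t|_t\le2\zeta s_t$. On $\mathcal S$ we have $|Q_t-H_t|_t\le9\zeta s_t$. The polynomial $H\in W_0$ is homogeneous. So \eqref{resc} gives a single successor $(\alpha,\lambda)$ such that, for all $t\ge a$ and suitable numbers $y_t$,
$$|H_t-y_tX_{t,\alpha,\lambda\rho}|_{t,\lambda\rho}\le\tfrac12\eta_r'|y_t|,\qquad\text{and hence}\quad|y_t|\ge s_t/2 .$$
On $\mathcal S$ it follows that
$$|Q_t/y_t-X_{t,\alpha,\lambda\rho}|_{t,\lambda\rho}\le\tfrac12\eta_r'+18\zeta\bar\lambda_r^\mu=\eta_r' .$$
Thus $\epsilon_t^{\ell(k)-1}(\alpha,\lambda\rho,\eta_r')\le C/s_t$. The cost at $a$ is at most $C_0$, so
\begin{equation}\label{cost}
\sum_t\epsilon_t^{\ell(k)-1}(\alpha,\lambda\rho,\eta_r')\le C\quad\text{along every path of }\mathcal S .
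\end{equation}

By (IH) with $f=0$, we extend $P_a$ to $P_t\in W_0$ on $\mathcal S$, with $|\Delta P_t|_t+M_t^{\ell(k-1)+1}(0,P_t)\le C$. By \eqref{inv} and \eqref{high}, there is a constant $C_2$ with $|P_a|_a\le C_2s_a$ and $|\pi_{\ge k}P_t|_t\le C_2s_t$ on $\mathcal S$. Along each path, we keep these $P_t$ until the first node $b$ at which one of the following occurs.
\begin{itemize}
\item[(i)] $b\in\mathcal S$ and $|\pi_{<k}P_b|_b>C_2s_b$. Then \eqref{exit} holds with $Q'=P_b$.
\item[(ii)] $b\notin\mathcal S$ and $\tau_b\le c_1$. Put $P_b=P_{b^-}$, so that $|P_b|_b\le Cs_b$. Here $|\pi_{<k}Q_b|_b>2\zeta s_b$, so \eqref{near} gives \eqref{exit} with $Q'=Q_b$.
\item[(iii)] $\tau_b>c_1$. Put $P_b=P_{b^-}$ and terminate. Since $|P_t|_t\le Cs_t$ on $[a,b]$,
\begin{equation}\label{clock}
\sum_{t\in(a,b]}(1+|P_t|_t)^{-1}\ge c\min(1,\tau_b)\ge c_2,
\end{equation}
where $c_2>0$ may be taken the same in all rounds.
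\end{itemize}

Once \eqref{exit} holds, keep $P_t=P_b$ for $j$ further steps, where $j$ is a constant with $2^{-j}\le\zeta^2/8$. Let $a'$ be a node so reached. By \eqref{shift}, \eqref{exit} and $\kappa\le\zeta/4$,
$$\frac{|\pi_{\ge k}Q'|_{a'}}{|\pi_{<k}Q'|_{a'}}\le\frac{2\cdot2^{-kj}}{(\zeta/4)\,2^{-(k-1)j}}\le\zeta .$$
Together with \eqref{R2}, applied from $b$ or $b^-$, this gives \eqref{inv} for round $k-1$ at $a'$, with $Q'$ in place of $Q$.

Wherever $P_t$ is defined, we now have $|\Delta P_t|_t+M_t^\ell(0,P_t)\le C$. Set
$$\Gamma_t=\Bigl(1-c_2^{-1}\sum_{i\in(u,t]}(1+|P_i|_i)^{-1}\Bigr)_+P_t .$$
Then $|\Delta\Gamma_t|_t\le c_2^{-1}+|\Delta P_t|_t\le C$. By \eqref{clock}, $\Gamma_t$ vanishes where the construction terminates, and we put $\Gamma_t=0$ below those nodes. If $\Gamma_v\ne0$, then $[u,v]$ is divided among at most $\mu+1$ rounds. In each round, \eqref{cost} covers all but at most $j$ nodes, and each remaining node costs at most $C_0$ for any successor. \qed

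\subsection{Bounded depth}

We return to the vertices and weights of Lemma \ref{poly}. The wide chains from a vertex $u$ form a tree $\cT_u$, in which each chain carries the data of its last vertex. On it we use the system
$$M_v(f,P)=\omega_v^{-1}\max_{E\cap B_v}|P-f| .$$
The refinements at a chain depend only on its last vertex. Define
$$\bM_u(f,P):=\inf\ \max_{t\in\cT_u}\max\{|\Delta P_t|_t,\ M_t(f,P_t)\},$$
with the infimum over all families of polynomials $(P_t)_{t\in\cT_u}$ such that $P_u=P$. Then $\bM$ is a system, for the same reason that refinements are. Restricting a family to the descendants of a node shows that $\bM$ equals its own refinement, in $\cT_u$ and hence in every subtree. Since $M\le\bM$, we get $M^{\ell_0}\le\bM$. Lemma \ref{ML} in rank $0$ gives the converse:
\begin{equation}\label{fin}
M_u^{\ell_0}\le\bM_u\le CM_u^{\ell_0}\quad\text{on }\R^E\times\cP .
\end{equation}

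Call a seminorm on $\R^E\times\cP$ \underline{sparse} if it is comparable to a supremum of absolute values of linear functionals, each involving at most $C$ values of $f$. Each $M_v$ is sparse. Suppose each $M_v^\ell$ is sparse. By \eqref{R1}, $M_u^{\ell+1}$ is comparable to a maximum of $M_u^\ell$ and of expressions
$$\inf_{e\in\cP}\max\{\nu(e),M_v^\ell(f,P+e)\},$$
where $\nu$ is a norm on $\cP$ depending on the path to $v$. Substituting the near minimizer from Lemma \ref{select} shows that each such expression is sparse. After $\ell_0$ steps, \eqref{fin} shows that every $\bM_v$ is sparse.

For a set $\Omega$ of vertices containing $u$, let $\cT(u,\Omega)$ be the tree of narrow chains that start at $u$ and stay in $\Omega$.

\begin{lem}\label{depth}
If the tree in Lemma \ref{ML} is $\cT(u,\Omega)$ and the system is $\bM$, then the maps can be chosen with the following additional property. For each vertex $v$, all $P_\gamma$ with $\gamma$ ending at $v$ are determined by $P$ and by the values of $f$ on one set of at most $C$ points.
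\end{lem}

\begin{proof}
We again use downward induction on $r$, the case $W_0=0$ being trivial. We repeat Step 3 with stages that depend only on the last vertex of a chain.

All refinements equal $\bM$, so the costs $\epsilon_v(k)$ and $\epsilon_v'(k)$ make sense at every vertex. For a wide step $v\to t$ we have
\begin{equation}\label{comp}
\epsilon_t(k)\le C_3\,\epsilon_v'(k).
\end{equation}
To see this, write $\alpha=\alpha_k$ and $\rho'=\lambda_k\rho$, and let $|G-X_{v,\alpha,\rho'}|_{v,\rho'}\le\eta_r'$. By \eqref{shift}, $\widetilde G=2^{|\alpha|}(\omega_t/\omega_v)G$ satisfies
$$|\widetilde G-X_{t,\alpha,\rho'}|_{t,\rho'}\le2^\mu(\eta_r'+2\kappa)\le\eta_{r+1}.$$
Also $\bM_t(0,\widetilde G)\le C\bM_v(0,G)$ by \eqref{R2}. This proves \eqref{comp}.

Let $K_2=3C_0+C_3K_1$ and $B_v^*=B(x_v,100\delta_v)$. These cubes decrease along narrow chains. Let $\cU_0$ be the set of all vertices. Put $v\in\cU_{k+1}$ if $B_v^*\subseteq B_t^*$, where $t$ is the last vertex of some narrow chain in $\cU_k$ along which the costs $\epsilon_\cdot(k)$ sum to more than $K_2$. Each $\cU_k$ has the property
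\begin{equation}\label{closed}
t\in\cU_k,\ B_v^*\subseteq B_t^*\quad\Longrightarrow\quad v\in\cU_k .
\end{equation}
Hence $\cU_{k+1}\subseteq\cU_k$. Since $K_2>C_0$, the least generation in $\cU_k$ increases strictly with $k$. We may therefore define the stage of $v$ as the largest $k$ with $v\in\cU_k$. It does not decrease along narrow chains, and the bound in (S1) holds by construction.

Now let $(v_j)$ be a narrow chain from $o$, indexed by generation, whose first vertex in $\cU_{k+1}$ is $v$. Let $(t_j)_{j_0\le j\le j_1}$ be a chain in $\cU_k$ witnessing $v\in\cU_{k+1}$. Then $v$ has generation at least $j_1$. For $j_0\le j\le j_1$, passing through $x_v$ and $x_{t_{j_1}}$ gives
$$|x_{v_j}-x_{t_j}|\le(12+100+12)\delta_j=124\delta_j .$$
Let $j_0+2\le j<j_1$. Then $|x_{v_j}-x_{t_{j_0}}|+100\delta_j\le68\delta_{j_0}$, so $v_j$ has stage $k$ by \eqref{closed}. Also $|x_{v_j}-x_{t_{j+1}}|\le260\delta_{j+1}$, so $v_j\to t_{j+1}$ is a wide step. By \eqref{comp},
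$$K_2<\sum_{j=j_0}^{j_1}\epsilon_{t_j}(k)\le3C_0+C_3\sum_{j_0+2\le j<j_1}\epsilon'_{v_j}(k).$$
So the last sum exceeds $K_1$. In particular, stage $k$ is not skipped. Every narrow chain extends backwards to $o$, so (S1) and (S2) hold.

Next fix a vertex $v$ and a stage $k$. We claim that the narrow chains ending at $v$ step into $\cU_k$ at no more than $C$ different vertices. Let $t,t'$ be two such vertices, and let $z\notin\cU_k$ precede $t$ on its chain. If $\delta_z\le\delta_{t'}/2$, then $|x_z-x_{t'}|\le12\delta_z+12\delta_{t'}\le18\delta_{t'}$. Thus $B_z^*\subseteq B_{t'}^*$, contradicting \eqref{closed}. So the generations of $t$ and $t'$ differ by at most one. As $|x_t-x_v|\le12\delta_t$, the claim follows. These vertices also have at most $C$ possible predecessors.

We carry out Step 3 with these stages. We choose $\widehat P$ once for each vertex. By Lemma \ref{select} and sparseness, it involves only $P$ and at most $C$ values of $f$. The subtrees on which (IH) is used are copies of $\cT(a,\Omega\cap(\cU_k\setminus\cU_{k+1}))$, where $k$ is the stage of the vertex $a$. We choose the maps on them once for each $a$, using the present lemma in rank $r+1$.

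Let $\gamma$ end at $v$. In \eqref{Pt}, the maps $\cL_t^u$ do not involve $f$. So $f$ enters $P_\gamma$ only through $\widehat P$ at the last two restarts, and through the maps from (IH) for at most $2Z_r$ final stages of $\gamma$. Each of these maps starts at the first vertex of its stage on $\gamma$ and is evaluated at the last. By the claim, all these vertices lie in a set of size at most $C$ that depends on $u$ and $v$ but not on $\gamma$. Each of them, and each pair of them, accounts for at most $C$ values of $f$.
\end{proof}

Finally, apply Lemma \ref{depth} in rank $0$ to the tree of all narrow chains from $o$. By Lemma \ref{select} and sparseness, we may choose the initial polynomial $P_o$ linearly in $f$, using at most $C$ values of $f$, so that it nearly minimizes $\bM_o(f,\cdot)$ among polynomials of degree less than $m$. This gives part (a) of Lemma \ref{poly}.

Under the assumption of (b), assign $P_v^*$ to every wide chain ending at $v$. This shows that $\bM_o(f,P_o^*)\le C$, and hence $\bM_o(f,P_o)\le C$. So for $\gamma$ ending at $v$,
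$$|\Delta P_\gamma|_v+M_v(f,P_\gamma)\le|\Delta P_\gamma|_v+\bM_v(f,P_\gamma)\le C,$$
which gives (b). This proves Lemma \ref{poly}, and with it Theorems \ref{upper} and \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012).
\bibitem{ER} M. Englert and H. R\"acke, \emph{Oblivious routing for the $L_p$-norm}, Proc. 50th IEEE FOCS (2009).
\bibitem{F1} C. Fefferman, \emph{A sharp form of Whitney's extension theorem}, Ann. of Math. 161 (2005).
\bibitem{F2} C. Fefferman, \emph{Interpolation and extrapolation of smooth functions by linear operators}, Rev. Mat. Iberoam. 21 (2005).
\bibitem{FIL1} C. Fefferman, A. Israel and G. K. Luli, \emph{Sobolev extension by linear operators}, J. Amer. Math. Soc. 27 (2014).
\bibitem{FIL2} C. Fefferman, A. Israel and G. K. Luli, \emph{The structure of Sobolev extension operators}, Rev. Mat. Iberoam. 30 (2014), 419--429; arXiv:1206.1979.
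\bibitem{FK} C. Fefferman and B. Klartag, \emph{Fitting a $C^m$-smooth function to data II}, Rev. Mat. Iberoam. 25 (2009).
\bibitem{FS} C. Fefferman and P. Shvartsman, \emph{Sharp finiteness principles for Lipschitz selections}, Geom. Funct. Anal. 28 (2018).
\bibitem{JL} F. Jiang and G. K. Luli, \emph{Bounded linear Sobolev extension operators on weighted trees via martingales and complemented subspaces of $\ell_p$}, arXiv:2612.23729.
\bibitem{S1} P. Shvartsman, \emph{Sobolev $W^1_p$-spaces on closed subsets of $\R^n$}, Adv. Math. 220 (2009).
\bibitem{S2} P. Shvartsman, \emph{Sobolev functions on closed subsets of the real line}, arXiv:1710.07826.
\bibitem{YYZ} D. Yang, W. Yuan and Y. Zhao, \emph{Planar Sobolev extension and trace}, arXiv:2612.16956.
\end{thebibliography}

\end{document}
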